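\documentclass{article}

\usepackage{parskip}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\psd}{\mathbb{S}_+}
\newcommand{\id}{\mathrm{I}}
\newcommand{\eps}{\epsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\law}{Law}
\DeclareMathOperator{\Av}{Av}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\title{Statistical Limits for Tensor Estimation\\ with Arbitrary Interaction Structure}
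\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a non-asymptotic formula for the mutual information between a high-dimensional parameter vector and a general function of it observed in Gaussian noise. The structural hypothesis is that the covariance kernel of the likelihood has low gradient complexity, the property behind the theory of nonlinear large deviations. No exchangeability, graph limit, bound on the rank or convexity is required. We derive two consequences. (1) The replica-symmetric formula for tensor estimation holds on every weighted hypergraph with bounded degrees and vanishing pair weights. In particular, for rank-one signals, every regular graph whose degree diverges, however slowly, has the same statistical limits as the complete graph. (2) The $q$-adic assignment problem with an arbitrary bounded tensor reduces to a linear assignment problem, including at the signal strengths where the permutation can be learned. For inner-product matrices this gives an explicit sharp threshold.
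\end{abstract}

\tableofcontents

\section{Introduction}
In a tensor estimation problem, unknown parameters $\theta_1,\dots,\theta_n$ are seen through many noisy measurements, each involving a few of them:
\begin{equation}\label{eq:tensor}
y_\alpha=f_\alpha\big((\theta_i)_{i\in\partial\alpha}\big)+z_\alpha,\qquad \partial\alpha\subseteq[n],\quad|\partial\alpha|\le q,
\end{equation}
where the $z_\alpha$ are independent standard Gaussians. In the spiked tensor model \cite{MR}, all $q$-tuples are measured with equal precision and $f_\alpha$ is a product. For that model and its finite-rank extensions, the mutual information converges to a replica-symmetric formula \cite{BDM,LM,LMLKZ,Reeves,CMX}. Rossetti and Reeves \cite{RR} extended the formula to nonlinear interactions with covariates, and applied it to heteroskedastic noise and to assignment problems.

These results treat models that can be approximated using finitely many classes of interchangeable indices and finitely many features. In the heteroskedastic theorem of \cite{RR}, the noise profile must converge in $L^1$ to a bounded function on $[0,1]^q$. This excludes designs that use only $o(n^q)$ entries, such as lattices, expanders and bispectra. In the assignment theorem, the tensor is sampled from a fixed continuous function at a fixed signal-to-noise ratio (SNR). The data then carry $O(n)$ nats, a vanishing fraction of the entropy of the permutation. This leaves the basic question of \emph{which} inference problems obey the replica-symmetric formula.

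\paragraph{Our contribution.}
We give a general criterion. Consider any observation $y=\Phi(\theta)+z$, and let $K(\theta,\theta')=\langle\Phi(\theta),\Phi(\theta')\rangle$. Theorem~\ref{th:main} states that the formula holds, with an explicit error, whenever the discrete gradient of $K$ is bounded and takes approximately $e^{o(n)}$ values. Chatterjee and Dembo \cite{CD} introduced this type of condition on a Hamiltonian to justify the naive mean-field approximation. In our setting the posterior is a spin glass, and naive mean field typically fails for it. The condition is imposed on the \emph{covariance} of the Hamiltonian instead. The proof has two parts.
\begin{itemize}
\item \textbf{Stability.} After a small perturbation, the posterior marginals hardly change under any $o(n)$-entropy conditioning, whether of the signal or of the noise. The main new step is Lemma~\ref{lem:quenched}, which deduces this for the noise from a transport inequality and the optimality of the posterior.
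\item \textbf{Tangent planes.} Stability makes the overlap factorize. Concavity of the mutual information in the SNR then gives matching bounds.
\end{itemize}
We apply the criterion to the two problems studied in \cite{RR}.
\begin{itemize}
\item \textbf{Arbitrary designs.} Theorem~\ref{th:hyper} covers \eqref{eq:tensor} with arbitrary functions $f_\alpha$ on an arbitrary hypergraph, provided that the total SNR of each index is bounded and the SNR shared by pairs of indices is small. The second requirement cannot be dropped.
\item \textbf{Arbitrary assignment problems.} Theorem~\ref{th:qap} covers every bounded tensor, at SNR up to a small power of $n$. Corollary~\ref{cor:dot} evaluates the formula for inner-product matrices and locates the threshold at which the permutation is learned.
\end{itemize}

\subsection{Related work}
\paragraph{Replica-symmetric formulas.}
Finite-rank models were solved in \cite{DAM,BDM,LM,LMLKZ,Reeves,CMX}, and dense variance profiles in \cite{BR,GKKZ,RR}. Slowly growing rank is treated in \cite{BKR}. Overlap concentration at finite rank is studied in \cite{CI}, and the comparison of non-Gaussian likelihoods with Gaussian ones in \cite{ZR}. Formulas for random graphs of bounded degree are of a different type \cite{CKPZ,DM}. On deterministic graphs, there are results for Kac limits of spin glasses \cite{FT}, for synchronization on grids \cite{AMMSS}, and for estimation on amenable graphs \cite{EM}. We know of no earlier exact formula for general deterministic designs.

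\paragraph{Theoretical techniques.}
Gradient complexity comes from \cite{CD,Eldan,Austin}. For pairwise interactions, our condition on pair weights is that of Basak and Mukherjee \cite{BM}, and we verify low complexity by subsampling, as in \cite{KT}. The tangent-plane argument is a finite-$n$ version of the convex selection principle of Chen, Mourrat and Xia \cite{CMX}. Lemma~\ref{lem:thermal} is a variant of the pinning lemma \cite{Mon,CKPZ}. Deriving robustness to low-entropy conditioning from transport inequalities is an idea from ergodic theory \cite{MS}.

\paragraph{Assignment problems.}
The $q$-adic problem goes back to Lawler \cite{Lawler}. Its mutual information at fixed SNR was computed in \cite{YWF,RR}. Recovery thresholds are known for particular random ensembles, including Wigner matrices \cite{WXY} and geometric models in dimension $o(\log n)$ \cite{WWXY}.

\paragraph{Computational thresholds.}
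Our results are purely statistical. Two designs with the same mutual information may differ greatly in computational difficulty, and we do not address this.

\section{The general model}\label{s:model}
We use the following notation.
\begin{itemize}
\item $\psd^d$ is the cone of positive semidefinite $d\times d$ matrices, ordered by $\preceq$. For tuples of matrices, $\langle S,M\rangle=\sum_i\tr(S_iM_i)$.
\item $d_H$ is the Hamming distance, $\KL$ is relative entropy, and logarithms are natural.
\item $\mmse(X\mid D)=\E\|X-\E[X\mid D]\|^2$.
\end{itemize}
Proofs for this section are in Appendix~\ref{s:proof_main}.

\subsection{Bayes-optimal setting}
Let $\Theta$ be a set with $k\ge2$ elements, and let $\theta\in\Theta^n$ have a known law $P$. Our bounds depend on $k$ only through $\log k$, so fine quantizations of continuous parameters are allowed. We observe
\begin{equation}\label{eq:model}
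y=\Phi(\theta)+z,\qquad w=\Phi_0(\theta)+z_0,
\end{equation}
where $\Phi,\Phi_0$ are arbitrary maps into Euclidean spaces and $z,z_0$ are independent standard Gaussian vectors. The background observation $w$ serves as covariate information. It is absent when $\Phi_0=0$.

\begin{condition}\label{c:prior}
There is $c_0>0$ such that every law $P'$ on $\Theta^n$ can be coupled with $P$ so that $\E\,d_H(\theta,\theta')\le\sqrt{c_0\,n\,\KL(P'\|P)}$.
\end{condition}
This holds with $c_0=1/2$ for every product measure \cite{Marton}. It holds with $c_0=2$ for a uniformly random permutation of $[n]$, by Maurey's martingale bound \cite{Maurey} and the duality of \cite{BG}.

\subsection{Gradient complexity}
Let $K(\theta,\theta')=\langle\Phi(\theta),\Phi(\theta')\rangle$ be the kernel of $\Phi$. Fix $o\in\Theta$, and write $\theta^{i,a}$ for $\theta$ with its $i$th entry replaced by $a$. The $i$th partial derivative of $K$ at $(\theta,\theta')$ is the function on $\Theta^2$ given by
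\[
\partial_iK(\theta,\theta')(a,b)=K(\theta^{i,a},\theta'^{\,i,b})-K(\theta^{i,o},\theta'^{\,i,o}).
\]

\begin{condition}\label{c:complexity}
There are $L\ge0$, $\kappa\ge1/n$, and a set $\cN$ of at most $e^{\kappa n}$ tuples $g=(g_1,\dots,g_n)$ of functions on $\Theta^2$, such that for all $\theta,\theta'\in\Theta^n$:
\begin{enumerate}
\item[a.] $\max_i\|\partial_iK(\theta,\theta')\|_\infty\le L$ and $\|\Phi_0(\theta)-\Phi_0(\theta')\|^2\le4L\,d_H(\theta,\theta')$;
\item[b.] $\min_{g\in\cN}\frac1n\sum_i\|\partial_iK(\theta,\theta')-g_i\|_\infty\le\kappa$.
\end{enumerate}
\end{condition}
For example, let $\Theta=\{\pm1\}$ and $K=n\,\xi(\langle\theta,\theta'\rangle/n)$ with $\xi$ of class $C^2$. Then $L=O(1)$ and $\kappa=O(\log n/n)$. Thus the order of the interactions need not be bounded.

\subsection{The mutual information}
Choose a feature map $\phi\colon\Theta\to\R^d$, put $\bar\phi=(1,\phi)$, and suppose that
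\[
\Phi(\theta)=A\big(\bar\phi(\theta_1)\otimes\dots\otimes\bar\phi(\theta_n)\big)
\]
for some matrix $A$. This is no restriction, because the one-hot encoding of $\Theta$ always works. For $S\in(\psd^d)^n$, the \emph{linear channel} is
\[
\mathring y_{S,i}=S_i^{1/2}\phi(\theta_i)+\mathring z_i,\qquad i\in[n],
\]
with fresh standard Gaussian noise. Let $\cM$ be the set of tuples $M$ with $0\preceq M_i\preceq\cov(\phi(\theta_i))$ for all $i$. For $M\in\cM$, define
\[
Q_i=\E[\bar\phi(\theta_i)\bar\phi(\theta_i)^\top]-\begin{pmatrix}0&0\\0&M_i\end{pmatrix}\succeq0,
\qquad
\cE(M)=\E\|\Phi(\theta)\|^2-\langle A^\top A,\,Q_1\otimes\dots\otimes Q_n\rangle .
\]
The quantity $\cE(M)$ is the error in estimating $\Phi(\theta)$ that one would obtain from independent parameters observed separately with error matrices $M_i$. The potential is
\[
\Psi(M,S)=I(\theta;\mathring y_S\mid w)-\tfrac12\langle S,M\rangle+\tfrac12\cE(M).
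\]

\begin{thm}\label{th:main}
Under Conditions~\ref{c:prior} and~\ref{c:complexity},
\begin{equation}\label{eq:main}
\Big|\,I(\theta;y\mid w)-\inf_{M\in\cM}\ \sup_{S\in(\psd^d)^n}\Psi(M,S)\Big|\le C\,n\,(1+L+\log k)^{3/2}\,\kappa^{1/16},
\end{equation}
where $C$ depends only on $c_0$. If $P$ and the kernels of $\Phi$ and $\Phi_0$ are invariant under permutations of $[n]$, the same bound holds with the restrictions $M_1=\dots=M_n$ and $S_1=\dots=S_n$.
\end{thm}

\begin{remark}
For independent parameters without background, $I(\theta;\mathring y_S)$ is a sum of single-site terms, and the supremum separates over $i$. In terms of the free energy $\frac12\E\|\Phi\|^2-I(\theta;y)$, the formula has the max-min form of \cite{CMX,RR}, with one order parameter for each index. The bound is free of $d$, and no convergence or differentiability assumption is made on the linear channel. We have not tried to optimize the exponents.
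\end{remark}

\subsection{Minimum mean-squared error}
Replacing $\Phi$ by $\sqrt t\,\Phi$ makes the mutual information a concave function of $t$, with derivative $\frac12\mmse(\Phi\mid y,w)$. Hence, whenever the normalized formula converges, its derivative gives the limiting Bayes risk for $\Phi(\theta)$ at every $t>0$ where the derivative exists. For the parameters themselves, symmetries must be broken first. After that, the minimizer in \eqref{eq:main} has the expected meaning.

\begin{prop}\label{pr:mmse}
In Theorem~\ref{th:main}, suppose that $\eps=\kappa^{1/16}\le1/4$. There is $s\in[\eps,2\eps]$ with the following property. Multiply the SNR of $(y,w)$ by $1+s$, reveal each parameter independently with probability $s$, and call the resulting data $D$. Let $M_i=\E\cov(\phi(\theta_i)\mid D)$. Then $M$ attains the infimum in \eqref{eq:main}, and $\mmse(\Phi\mid D)=\cE(M)$, both up to the error on the right side of \eqref{eq:main}.
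\end{prop}

\section{Heteroskedastic tensors on arbitrary hypergraphs}\label{s:hyper}
We return to \eqref{eq:tensor}. The index $\alpha$ runs over any finite set, and the functions $f_\alpha$ may be vector-valued and unrelated to one another. Put
\[
\lambda_\alpha=\max\|f_\alpha\|^2,\qquad\lambda_{ij}=\sum_{\alpha:\,i,j\in\partial\alpha}\lambda_\alpha,\qquad\eta=\frac1n\sum_{i\ne j}\lambda_{ij}^2 .
\]

\begin{condition}\label{c:degree}
For every $i$, $\sum_{\alpha:\,i\in\partial\alpha}\lambda_\alpha\le L$. The background satisfies $\|\Phi_0(\theta)-\Phi_0(\theta')\|^2\le4L\,d_H(\theta,\theta')$.
\end{condition}
Choose $\phi$ so that $f_\alpha=A_\alpha\bigotimes_{i\in\partial\alpha}\bar\phi(\theta_i)$ for all $\alpha$. Then
\[
\cE(M)=\sum_\alpha\Big(\E\|f_\alpha\|^2-\big\langle A_\alpha^\top A_\alpha,\textstyle\bigotimes_{i\in\partial\alpha}Q_i\big\rangle\Big).
\]

\begin{thm}\label{th:hyper}
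Under Conditions~\ref{c:prior} and~\ref{c:degree}, the conclusions of Theorem~\ref{th:main} hold for model \eqref{eq:tensor} with the error bound
\[
C\,n\,(1+L+\log k)^2\,(\eta+1/n)^{1/(48q)},
\]
where $C$ depends only on $c_0$ and $q$.
\end{thm}

For rank-one signals and regular designs, the geometry disappears from the answer. Let the $\theta_i$ be i.i.d.\ with a fixed, finitely supported law on $\R$. Put $\varrho=\E\theta_1^2$ and $I_1(\gamma)=I(\theta_1;\sqrt\gamma\,\theta_1+z)$.

\begin{cor}\label{cor:regular}
Observe $y_\alpha=\sqrt{\omega_\alpha}\prod_{i\in\alpha}\theta_i+z_\alpha$ for the $q$-element subsets $\alpha$ of $[n]$, with weights $\omega_\alpha\ge0$ that may depend on $n$. Suppose that $\sum_{\alpha\ni i}\omega_\alpha=t$ for every $i$, and that $\frac1n\sum_{i\ne j}(\sum_{\alpha\ni i,j}\omega_\alpha)^2\to0$. Then
\[
\lim_{n\to\infty}\frac1nI(\theta;y)=\inf_{0\le m\le\var(\theta_1)}\ \sup_{\gamma\ge0}\Big\{I_1(\gamma)-\frac{\gamma m}2+\frac t{2q}\big(\varrho^q-(\varrho-m)^q\big)\Big\}.
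\]
\end{cor}
The complete hypergraph satisfies these hypotheses, so the limit is the known one \cite{LM,LMLKZ}, including its first-order transitions. The following designs, with equal weights, therefore share it:
\begin{itemize}
\item any sequence of $\Delta$-regular graphs with $\Delta\to\infty$, such as hypercubes, tori of growing dimension or interaction range, and expanders;
\item the bispectrum design, consisting of the triples $\{a,b,a+b\}$ of distinct nonzero elements of $\mathbb F_2^r$;
\item the triangles of a complete graph, with one parameter on each edge.
\end{itemize}

\begin{remark}
The agreement with the complete hypergraph extends to all compactly supported priors. Indeed, by \cite[Lemma 3]{RR}, rounding to a grid of mesh $1/k$ changes $I(\theta;y)/n$ by $O(1/k)$, uniformly over the designs.
\end{remark}

\begin{remark}
The pair condition cannot be dropped. For uniform signs on a perfect matching, $I(\theta;y)/n\le\frac12\log2$, whereas the formula tends to $\log2$ as $t\to\infty$. For $q=2$, structure of bounded degree is the only obstruction. Move all observations on pairs with $\lambda_{ij}>\tau$ into the background. These pairs form a graph of degree at most $L/\tau$, and the remaining observations have $\eta\le L\tau$. Theorem~\ref{th:hyper} then reduces the problem to that graph together with linear channels. We do not solve the bounded-degree problem itself.
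\end{remark}

\section{\texorpdfstring{$q$}{q}-adic assignment with an arbitrary tensor}\label{s:qap}
Let $v\colon[n]^q\to[-1,1]$ be any known tensor, and let $\sigma$ be a uniformly random permutation of $[n]$. For each tuple $\alpha\in[n]^q$ with distinct entries, we observe
\begin{equation}\label{eq:qap}
y_\alpha=\sqrt{\frac t{n^{q-1}}}\;v\big(\sigma(\alpha_1),\dots,\sigma(\alpha_q)\big)+z_\alpha .
\end{equation}
Write $v(a_1,\dots,a_q)=\langle B,\phi(a_1)\otimes\dots\otimes\phi(a_q)\rangle$ with $\phi\colon[n]\to\R^d$. One may always take $d=n$, one-hot $\phi$, and $B=v$. Let $\Sigma$ and $\Gamma$ be the second-moment and covariance matrices of $\phi(a)$ for $a$ uniform on $[n]$. For $S\in\psd^d$, define
\[
\ell(S)=\frac1nI\Big(\sigma;\big(S^{1/2}\phi(\sigma(i))+z_i\big)_{i\in[n]}\Big),\qquad
\ell_1(S)=I\big(a;S^{1/2}\phi(a)+z\big).
\]
The first is the information in a linear assignment problem, and the second concerns a single label.

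\begin{thm}\label{th:qap}
For all $n\ge q\ge2$, $t\ge0$ and $v$,
\[
\Big|\frac1nI(\sigma;y)-\inf_{0\preceq M\preceq\Gamma}\ \sup_{S\in\psd^d}\Big\{\ell(S)-\frac12\langle S,M\rangle+\frac t2\big\langle B,\big(\Sigma^{\otimes q}-(\Sigma-M)^{\otimes q}\big)B\big\rangle\Big\}\Big|
\le C\,\frac{(t+\log n)^3}{n^{1/(48q)}},
\]
where $C$ depends only on $q$. Moreover, $\ell_1(S)-1\le\ell(S)\le\ell_1(S)$.
\end{thm}
For polylogarithmic $t$, the error is $o(1)$ with $\ell$ and $O(1)$ with $\ell_1$. The entropy of the permutation is about $\log n$ per index. Thus a single-label formula determines, for every tensor, the fraction of that entropy which the data reveal. Here is an explicit case.

\begin{cor}\label{cor:dot}
Let $u_1,\dots,u_n$ be known i.i.d.\ standard Gaussian vectors in $\R^d$, where $d/\log n\to\zeta\in(0,\infty)$. For fixed $t>0$, observe $y_{ij}=\sqrt{t/n}\,\langle u_{\sigma(i)},u_{\sigma(j)}\rangle+z_{ij}$ for all ordered pairs $i\ne j$. Then, in probability over the vectors,
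\[
\frac{I(\sigma;y)}{n\log n}\to\min\{1,\ \zeta\,\iota(t)\},\qquad
\iota(t)=\begin{cases}t/2,&t\le1/2,\\[2pt] \frac12\log(2t)+\frac1{8t},&t>1/2.\end{cases}
\]
\end{cor}
The function $\iota$ is the limiting information in the rank-one model with a Gaussian prior. By differentiating in $t$, the normalized error in estimating the permuted matrix follows that model until $\zeta\iota(t)=1$, and then jumps to zero. For $\zeta\ge4$ the threshold is $tnd/2=n\log n$, the counting bound that is also sharp for Wigner matrices \cite{WXY}. As $\zeta\to0$ it behaves like $2t=n^{2/d}$, the scale found for low-dimensional geometric models \cite{WWXY}.

\begin{thebibliography}{99}\small
\bibitem{AMMSS} E. Abbe, L. Massouli\'e, A. Montanari, A. Sly and N. Srivastava. Group synchronization on grids. \emph{Math. Stat. Learn.}, 2018.
\bibitem{Austin} T. Austin. The structure of low-complexity Gibbs measures on product spaces. \emph{Ann. Probab.}, 2019.
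\bibitem{BDM} J. Barbier, M. Dia, N. Macris, F. Krzakala, T. Lesieur and L. Zdeborov\'a. Mutual information for symmetric rank-one matrix estimation: a proof of the replica formula. \emph{NeurIPS}, 2016.
\bibitem{BKR} J. Barbier, J. Ko and A. Rahman. A multiscale cavity method for sublinear-rank symmetric matrix factorization. Preprint, 2024.
\bibitem{BM} A. Basak and S. Mukherjee. Universality of the mean-field for the Potts model. \emph{Probab. Theory Relat. Fields}, 2017.
\bibitem{BR} J. Behne and G. Reeves. Fundamental limits for rank-one matrix estimation with groupwise heteroskedasticity. \emph{AISTATS}, 2022.
\bibitem{BG} S. Bobkov and F. G\"otze. Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. \emph{J. Funct. Anal.}, 1999.
\bibitem{CD} S. Chatterjee and A. Dembo. Nonlinear large deviations. \emph{Adv. Math.}, 2016.
\bibitem{CI} H.-B. Chen and V. Issa. Differentiability and overlap concentration in optimal Bayesian inference. arXiv:2501.08786.
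\bibitem{CMX} H.-B. Chen, J.-C. Mourrat and J. Xia. Statistical inference of finite-rank tensors. \emph{Ann. H. Lebesgue}, 2022.
\bibitem{CKPZ} A. Coja-Oghlan, F. Krzakala, W. Perkins and L. Zdeborov\'a. Information-theoretic thresholds from the cavity method. \emph{Adv. Math.}, 2018.
\bibitem{DAM} Y. Deshpande, E. Abbe and A. Montanari. Asymptotic mutual information for the balanced binary stochastic block model. \emph{Inf. Inference}, 2017.
\bibitem{DM} T. Dominguez and J.-C. Mourrat. Mutual information for the sparse stochastic block model. arXiv:2209.04513.
\bibitem{EM} A. El Alaoui and A. Montanari. On the computational tractability of statistical estimation on amenable graphs. \emph{Probab. Theory Relat. Fields}, 2021.
\bibitem{Eldan} R. Eldan. Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations. \emph{Geom. Funct. Anal.}, 2018.
\bibitem{FT} S. Franz and F. Toninelli. Kac limit for finite-range spin glasses. \emph{Phys. Rev. Lett.}, 2004.
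\bibitem{GKKZ} A. Guionnet, J. Ko, F. Krzakala and L. Zdeborov\'a. Low-rank matrix estimation with inhomogeneous noise. \emph{Inf. Inference}, 2025.
\bibitem{KT} J. Katz and L. Trevisan. On the efficiency of local decoding procedures for error-correcting codes. \emph{STOC}, 2000.
\bibitem{Lawler} E. Lawler. The quadratic assignment problem. \emph{Management Science}, 1963.
\bibitem{LM} M. Lelarge and L. Miolane. Fundamental limits of symmetric low-rank matrix estimation. \emph{Probab. Theory Relat. Fields}, 2019.
\bibitem{LMLKZ} T. Lesieur, L. Miolane, M. Lelarge, F. Krzakala and L. Zdeborov\'a. Statistical and computational phase transitions in spiked tensor estimation. \emph{ISIT}, 2017.
\bibitem{Marton} K. Marton. A simple proof of the blowing-up lemma. \emph{IEEE Trans. Inf. Theory}, 1986.
\bibitem{MS} K. Marton and P. Shields. The positive-divergence and blowing-up properties. \emph{Israel J. Math.}, 1994.
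\bibitem{Maurey} B. Maurey. Construction de suites sym\'etriques. \emph{C. R. Acad. Sci. Paris}, 1979.
\bibitem{Mon} A. Montanari. Estimating random variables from random sparse observations. \emph{Eur. Trans. Telecommun.}, 2008.
\bibitem{MR} A. Montanari and E. Richard. A statistical model for tensor PCA. \emph{NeurIPS}, 2014.
\bibitem{OV} F. Otto and C. Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.}, 2000.
\bibitem{Reeves} G. Reeves. Information-theoretic limits for the matrix tensor product. \emph{IEEE J. Sel. Areas Inf. Theory}, 2020.
\bibitem{RPD} G. Reeves, H. Pfister and A. Dytso. Mutual information as a function of matrix SNR for linear Gaussian channels. \emph{ISIT}, 2018.
\bibitem{RR} R. Rossetti and G. Reeves. Statistical limits for finite-rank tensor estimation. arXiv preprint, June 2025.
\bibitem{Tal} M. Talagrand. Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.}, 1996.
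\bibitem{WWXY} H. Wang, Y. Wu, J. Xu and I. Yolou. Random graph matching in geometric models: the case of complete graphs. \emph{COLT}, 2022.
\bibitem{WXY} Y. Wu, J. Xu and S. Yu. Settling the sharp reconstruction thresholds of random graph matching. \emph{IEEE Trans. Inf. Theory}, 2022.
\bibitem{YWF} K. Yang, T. Wee and Z. Fan. Asymptotic mutual information in quadratic estimation problems over compact groups. Preprint, 2024.
\bibitem{ZR} W. Zou and G. Reeves. Gaussian comparison theorems for high-dimensional posterior inference. arXiv:2609.15791.
\end{thebibliography}

\appendix

\section{Proof of the main results}\label{s:proof_main}
In this appendix, $C$ denotes constants depending only on $c_0$, and
\[
\Lambda=1+L+\log k,\qquad\eps=\kappa^{1/16},\qquad\delta=\eps^3 .
\]

\subsection{Preliminaries}
We use three standard facts.
\begin{enumerate}
\item[(F1)] If $X$ takes finitely many values, then $I(X;T^{1/2}X+z)$ is concave and continuously differentiable in $T\succeq0$, with gradient $\frac12\E\cov(X\mid T^{1/2}X+z)$ \cite{RPD}. By averaging, the same holds conditionally on other data independent of $z$.
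\item[(F2)] Any law $\mu$ can be coupled with the standard Gaussian law $\mathsf g$ so that $\E\|z-z'\|^2\le2\KL(\mu\|\mathsf g)$ \cite{Tal}.
\item[(F3)] For $\sigma$-fields $\mathcal A\subseteq\mathcal B$, Pinsker's and Jensen's inequalities give
\[
\frac1n\sum_i\E\big\|\law(\theta_i\mid\mathcal B)-\law(\theta_i\mid\mathcal A)\big\|_1\le\Big(\frac2n\sum_i\big[H(\theta_i\mid\mathcal A)-H(\theta_i\mid\mathcal B)\big]\Big)^{1/2}.
\]
\end{enumerate}
Changing one pair $(\theta_i,\theta_i')$ changes $K$ by at most $2L$. Hence
\begin{equation}\label{eq:lip}
\|\Phi(\theta)-\Phi(\theta')\|^2=K(\theta,\theta)+K(\theta',\theta')-2K(\theta,\theta')\le4L\,d_H(\theta,\theta').
\end{equation}
The function $\cE$ is nondecreasing in each $M_i$, since tensor products preserve the order of positive semidefinite matrices. At the smallest and largest elements of $\cM$, it is a difference of two averages of $K$. Therefore $|\cE|\le2Ln$ on $\cM$. All mutual informations involving $\theta$ lie in $[0,n\log k]$. So \eqref{eq:main} is trivial if $\eps>1/4$, and we assume from now on that $\eps\le1/4$.

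\paragraph{The perturbed model.}
Fix $t\in\{0,1\}$ and $S\in(\psd^d)^n$, and let
\[
X(\theta)=\Big(\Phi_0(\theta),\ \sqrt t\,\Phi(\theta),\ \big(S_i^{1/2}\phi(\theta_i)\big)_{i\in[n]}\Big).
\]
For $s\in[0,1]$, let $E\subseteq[n]$ contain each index independently with probability $s$, and define
\[
D_s=\big(\sqrt{1+s}\,X(\theta)+z,\ E,\ \theta_E\big).
\]
This is a function of $\omega=(\theta,E,z)$. For $s\le s'$, the channel $\theta\mapsto D_s$ is a degraded version of $\theta\mapsto D_{s'}$. Put
\[
\pi_i=\law(\theta_i\mid D_s),\qquad h(s)=\frac1n\sum_iH(\theta_i\mid D_s),\qquad\Delta(s)=h(s-\delta)-h(s+\delta).
\]
Below, $s\in[\eps,2\eps]$, and $\Av$ denotes the average over this interval. Since $h$ is nonincreasing with values in $[0,\log k]$,
\begin{equation}\label{eq:avg}
\Av\Delta\le\frac{2\delta\log k}\eps=2\eps^2\log k .
\end{equation}
None of the following estimates depends on $t$ or $S$.

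\subsection{Stability of the posterior marginals}
\begin{lem}\label{lem:thermal}
For any random variable $V$ jointly distributed with $(\theta,D_s)$,
\[
\frac1n\sum_iH(\theta_i\mid D_s,V)\ge h(s+\delta)-\frac{I(\theta;V\mid D_s)}{\delta n}.
\]
\end{lem}
\begin{proof}
Let $F\subseteq[n]$ contain each index with probability $\delta$, independently of everything else. Then
\[
I(\theta;V\mid D_s)\ge H(\theta_F\mid D_s,F)-H(\theta_F\mid D_s,V,F).
\]
By subadditivity, the last entropy is at most $\delta\sum_iH(\theta_i\mid D_s,V)$. By the chain rule, the other entropy is at least
\[
\delta\sum_iH\big(\theta_i\mid D_s,F,\theta_{F\setminus\{i\}}\big)\ge\delta\sum_iH(\theta_i\mid D_s,F,\theta_F)\ge\delta n\,h(s+\delta).
\]
The final step uses that $(D_s,F,\theta_F)$ is a degraded version of $D_{s+\delta}$.
\end{proof}

Lemma~\ref{lem:thermal} says nothing when $V$ is a function of the data. The next lemma handles that case. It shows that the posterior marginals are close to ones that are independent of a given low-entropy variable.

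\begin{lem}\label{lem:quenched}
Let $U$ be a finite-valued variable, jointly distributed with $\omega$, with $H(U)\le2\kappa n$. On an extended probability space, there is a copy $\omega'$ of $\omega$, independent of $U$, whose posterior marginals $\pi_i'$ satisfy
\[
\frac1n\sum_i\E\|\pi_i-\pi_i'\|_1\le C\sqrt{\Delta(s)+\Lambda\eps^2}.
\]
\end{lem}
\begin{proof}
\emph{Step 1: coupling.} For each value of $U$, couple $\law(\omega\mid U)$ with $\law(\omega)$ in three stages. First couple $\theta$ with $\theta'\sim P$ by Condition~\ref{c:prior}. Given these, couple $E$ with a fresh $E'$ by Marton's inequality for product measures. Given all of these, couple $z$ with a fresh $z'$ by (F2). Then $\omega'=(\theta',E',z')$ has the law of $\omega$ and is independent of $U$. The three relative entropies involved sum, in expectation, to $I(U;\omega)\le2\kappa n$.

Let $J$ be the set of indices at which $\theta$ differs from $\theta'$ or $E$ differs from $E'$. By Jensen's inequality,
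\begin{equation}\label{eq:close}
\rho:=\frac{\E|J|}n\le C\sqrt\kappa=C\eps^8,\qquad\E\|z-z'\|^2\le4\kappa n .
\end{equation}

\emph{Step 2: a cheap description of the change.} Let $V_1=(J,\theta_J,\theta'_J,E'\cap J)$. Writing $h_b$ for the binary entropy and using $h_b(\rho)\le C\rho^{5/8}$,
\[
H(V_1)\le n\big[h_b(\rho)+\rho\log(2k^2)\big]\le C\Lambda\eps^5n .
\]
Let $z''$ be a further independent standard Gaussian vector, and put
\[
W=\sqrt{1+s}\,\Big(\Phi_0(\theta')-\Phi_0(\theta),\ \sqrt t\,\big(\Phi(\theta')-\Phi(\theta)\big),\ 0\Big)+z'-z,\qquad V_2=W+\sqrt{\delta/2}\,z'' .
\]
By Condition~\ref{c:complexity}a, \eqref{eq:lip} and \eqref{eq:close}, we have $\E\|W\|^2\le C\Lambda\eps^8n$. The capacity bound for the Gaussian channel gives
\[
I(\theta;V_2\mid D_s,V_1)\le I(W;V_2\mid D_s,V_1)\le\frac{\E\|W\|^2}\delta\le C\Lambda\eps^5n .
\]
With $V=(V_1,V_2)$, Lemma~\ref{lem:thermal} therefore yields
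\begin{equation}\label{eq:robust}
\frac1n\sum_iH(\theta_i\mid D_s,V)\ge h(s+\delta)-C\Lambda\eps^2 .
\end{equation}

\emph{Step 3: comparison of posteriors.} Define
\[
D''=\big(\sqrt{1+s}\,X(\theta')+z'+\sqrt{\delta/2}\,z'',\ E',\ \theta'_{E'}\big).
\]
This is a function of $(D_s,V)$. Indeed, $V_1$ determines the change in the linear-channel block of $X$, and together with $D_s$ it determines $(E',\theta'_{E'})$. The rest of the change is $V_2$. Since $(1+s)/(1+\delta/2)\ge1+s-\delta$, the channel $\theta'\mapsto D''$ is at least as informative as $\theta\mapsto D_{s-\delta}$. Hence
\begin{equation}\label{eq:degraded}
\frac1n\sum_iH(\theta_i'\mid D'')\le h(s-\delta).
\end{equation}
Given $V_1$, both $\theta_i$ and $\theta_i'$ are known if $i\in J$, and they coincide otherwise. So $H(\theta_i'\mid D_s,V)=H(\theta_i\mid D_s,V)$. Now consider the chain
\[
\pi_i,\qquad\law(\theta_i\mid D_s,V),\qquad\law(\theta_i'\mid D_s,V),\qquad\law(\theta_i'\mid D''),\qquad\pi_i' .
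\]
We measure each link in $\ell^1$, averaged over $i$ and in expectation. The second and third laws agree for $i\notin J$, so that link costs at most $2\rho$. Each of the other three links compares nested $\sigma$-fields. For the last one, note that $\pi'_i=\law(\theta'_i\mid D_s(\omega'),z'')$. By \eqref{eq:robust} and \eqref{eq:degraded}, each of the three entropy gaps per index is at most $\Delta(s)+C\Lambda\eps^2$. The lemma follows from (F3).
\end{proof}

\subsection{Factorization of the overlap}
Let $M^s\in\cM$ be given by $M_i^s=\E\cov(\phi(\theta_i)\mid D_s)$.

\begin{lem}\label{lem:overlap}
We have $|\mmse(\Phi\mid D_s)-\cE(M^s)|\le R(s)$, where $R(s)=Cn(1+L)\sqrt{\Delta(s)+\Lambda\eps^2}$. Moreover, $\Av R\le Cn\Lambda^{3/2}\eps$.
\end{lem}
\begin{proof}
The bound on $\Av R$ follows from \eqref{eq:avg} and Jensen's inequality.

Let $\theta^*$ be a sample from the posterior given $D_s$, conditionally independent of $\omega$. Let $\nu_i=\E[\pi_i\otimes\pi_i]$ be the law of $(\theta_i,\theta_i^*)$. The matrix $Q_i$ associated with $M^s$ is $\int\bar\phi(a)\bar\phi(b)^\top\nu_i(da,db)$. Therefore
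\begin{equation}\label{eq:gap}
\cE(M^s)-\mmse(\Phi\mid D_s)=\E K(\theta,\theta^*)-\int K\,d(\nu_1\otimes\dots\otimes\nu_n).
\end{equation}

Fix $(\theta,\theta^*)$, and integrate $K$ against $\bigotimes_i[(1-u)\nu_i+u\,\delta_{(\theta_i,\theta_i^*)}]$ for $u\in[0,1]$. The derivative in $u$ is an average of terms $\sum_i[g_i(\theta_i,\theta_i^*)-\nu_i(g_i)]$, where $g=(\partial_iK(x,x'))_i$ and $x,x'\in\Theta^n$. By Condition~\ref{c:complexity}b,
\[
\Big|K(\theta,\theta^*)-\int K\,d\textstyle\bigotimes_i\nu_i\Big|\le\displaystyle\max_{g\in\pm\cN}\sum_i\big[g_i(\theta_i,\theta_i^*)-\nu_i(g_i)\big]+2\kappa n .
\]
After clipping, we may assume that all functions in $\cN$ are bounded by $L$. Let $U=(U_i)_i\in\pm\cN$ be the maximizing tuple. It depends on $(\theta,\theta^*)$, and $H(U)\le\kappa n+\log2\le2\kappa n$. We bound $\E\sum_i[U_i(\theta_i,\theta_i^*)-\nu_i(U_i)]$ by three replacements.

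First, $I(\theta;\theta^*,U\mid D_s)=I(\theta;U\mid D_s,\theta^*)\le2\kappa n$. Apply Lemma~\ref{lem:thermal} and (F3) with $V=(\theta^*,U)$. They allow us to replace $U_i(\theta_i,\theta_i^*)$ by $\int U_i(a,\theta_i^*)\,\pi_i(da)$, at a total cost of at most $Ln\sqrt{2\Delta(s)+4\kappa/\delta}$.

Second, $(\theta^*,D_s)$ has the law of $(\theta,D_s)$. The same argument for $\theta^*$, with $V=U$, replaces the last integral by $(\pi_i\otimes\pi_i)(U_i)$ at the same cost.

Third, Lemma~\ref{lem:quenched} replaces $\pi_i$ by $\pi_i'$ at a total cost of at most $CLn\sqrt{\Delta(s)+\Lambda\eps^2}$. Since $\pi_i'$ is independent of $U$, we have $\E(\pi_i'\otimes\pi_i')(U_i)=\E\,\nu_i(U_i)$, and nothing remains.

As $\kappa/\delta\le\eps^2$, the right side of \eqref{eq:gap} is at most $R(s)$ in absolute value.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main} and Proposition~\ref{pr:mmse}}
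For $t\ge0$, let $I_s(t,S)$ be the mutual information between $\theta$ and $(\sqrt t\,\Phi(\theta)+z,\ \mathring y_S)$, conditional on $(\sqrt{1+s}\,\Phi_0(\theta)+z_0,\ E,\ \theta_E)$. By (F1), it is jointly concave in $(t,S)$. We want to compute $I_0(1,0)$.

Passing from $I_0$ to $I_s$ conditions on further observations that are conditionally independent given $\theta$. They carry at most $sI(\theta;w)+sn\log k\le2sn\log k$ nats about $\theta$, given $w$. Hence
\begin{equation}\label{eq:pert}
I_0(t,S)-2sn\log k\le I_s(t,S)\le I_0(t,S).
\end{equation}
Concavity and $I_s(0,0)=0$ also give $I_s((1+s)t,(1+s)S)\le(1+s)I_s(t,S)$.

\paragraph{Step 1: lower bound.}
Use the perturbed model with $t=1$ and no linear channel. The tangent plane of $I_s$ at $(1+s,0)$ gives, for every $S$,
\[
I_s(0,S)\le I_s(1+s,0)-\frac{1+s}2\mmse(\Phi\mid D_s)+\frac12\langle S,M^s\rangle .
\]
By Lemma~\ref{lem:overlap} and \eqref{eq:pert},
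\begin{equation}\label{eq:lower}
\sup_S\Psi(M^s,S)\le I_0(1,0)+3sn\log k+\tfrac12R(s).
\end{equation}
Choose $s\in[\eps,2\eps]$ with $R(s)\le\Av R$. This proves $\inf_M\sup_S\Psi\le I_0(1,0)+Cn\Lambda^{3/2}\eps$.

\paragraph{Step 2: upper bound.}
Fix $M\in\cM$ and $\tau>0$. The function
\[
G(S)=\Av\frac{I_s(0,(1+s)S)}{1+s}
\]
is bounded and concave, and $G(S)\le I_0(0,S)$. Thus $G(S)-\frac12\langle S,M\rangle-\frac\tau2\sum_i\tr S_i$ has a maximizer $S$ on $(\psd^d)^n$. Use the perturbed model with $t=0$ and this $S$, and put $\bar M=\Av M^s\in\cM$. Since $\nabla G(S)=\bar M/2$, the optimality conditions on the cone give
\begin{equation}\label{eq:kkt}
\bar M_i\preceq M_i+\tau\id\ \text{ for all }i,\qquad\langle S,\bar M\rangle\ge\langle S,M\rangle .
\end{equation}
The tangent plane of $I_s$ at $(0,(1+s)S)$, evaluated at $(1,0)$, gives
\[
I_s(1,0)\le I_s(0,(1+s)S)-\frac{1+s}2\langle S,M^s\rangle+\frac12\mmse(\Phi\mid D_s).
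\]
Divide by $1+s$ and average. By Lemma~\ref{lem:overlap}, \eqref{eq:pert} and \eqref{eq:kkt},
\begin{equation}\label{eq:upper}
I_0(1,0)\le I_0(0,S)-\tfrac12\langle S,M\rangle+\tfrac12\Av\cE(M^s)+Cn\Lambda^{3/2}\eps .
\end{equation}

We claim that $\Av\cE(M^s)\le\cE(\bar M)$. If $Y(s)$ and $Z(s)$ are nondecreasing symmetric matrices, then $(Y(s)-Y(s'))\otimes(Z(s)-Z(s'))\succeq0$. Averaging over $s$ and $s'$ gives $\Av(Y\otimes Z)\succeq\Av Y\otimes\Av Z$. The matrices $Q_i$ associated with $M^s$ are positive semidefinite and nondecreasing in $s$, and so are their tensor products. By induction, $\Av\bigotimes_iQ_i\succeq\bigotimes_i\Av Q_i$, which proves the claim.

Thus \eqref{eq:upper} gives
\[
I_0(1,0)\le\sup_S\Psi(M,S)+\tfrac12\big[\cE(\bar M)-\cE(M)\big]+Cn\Lambda^{3/2}\eps .
\]
Let $\tau\to0$. By \eqref{eq:kkt}, every limit point of $\bar M$ lies below $M$. As $\cE$ is continuous and nondecreasing, the bracket has nonpositive limit superior. Taking the infimum over $M$ completes the proof of \eqref{eq:main}.

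\paragraph{Step 3: remaining statements.}
A Gaussian channel is determined, up to equivalence, by its kernel. In the permutation-invariant case, the matrices $M_i^s$ of Step~1 are therefore all equal. For such $M$, the function $\Psi(M,\cdot)$ is concave and symmetric, so its supremum may be taken over equal $S_i$. Proposition~\ref{pr:mmse} follows from \eqref{eq:lower}, Step~2 and Lemma~\ref{lem:overlap}, with the value of $s$ chosen in Step~1. \qed

\section{Proofs for heteroskedastic tensors}
\subsection{Proof of Theorem~\ref{th:hyper}}
We verify Condition~\ref{c:complexity}. Constants now depend also on $q$. We have $K=\sum_\alpha K_\alpha$, where $K_\alpha$ is the kernel of $f_\alpha$. The derivative $\partial_iK_\alpha$ vanishes unless $i\in\partial\alpha$. It depends only on the coordinates in $\partial\alpha\setminus\{i\}$, and it is bounded by $2\lambda_\alpha$. So part~a holds with $2L$ in place of $L$.

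Let $p=(\eta+1/n)^{1/(2q)}$. If $p>1/3$, the theorem follows from Theorem~\ref{th:main} with $\cN=\{0\}$ and $\kappa=1+2L$. So assume that $p\le1/3$. For $T\subseteq[n]$, define
\[
g_i^T=\sum_{\alpha:\,i\in\partial\alpha}p^{1-|\partial\alpha|}\,\mathbf 1\{\partial\alpha\setminus\{i\}\subseteq T\}\;\partial_iK_\alpha(\theta,\theta').
\]
The tuple $g^T$ is determined by $(T,\theta_T,\theta'_T)$. Let $\cN$ consist of all such tuples with $|T|\le3pn$. Then
\[
\log|\cN|\le3pn\log\big(ek^2/(3p)\big)\le Cn\,p^{2/3}\log k .
\]

Fix $(\theta,\theta')$, and let $T$ contain each index independently with probability $p$. Then $\E g_i^T=\partial_iK(\theta,\theta')$. Changing the membership of $j\ne i$ changes each value $g_i^T(a,b)$ by at most $2p^{1-q}\lambda_{ij}$, and the membership of $i$ has no effect. McDiarmid's inequality and the sub-Gaussian maximal inequality over the $k^2$ pairs $(a,b)$ give
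\[
\frac1n\sum_i\E\big\|g_i^T-\partial_iK(\theta,\theta')\big\|_\infty\le\frac{Cp^{1-q}}n\sum_i\Big(\log k\sum_{j\ne i}\lambda_{ij}^2\Big)^{1/2}\le Cp^{1-q}\sqrt{\eta\log k}\le Cp\sqrt{\log k}.
\]
By Markov's inequality applied twice, some $T$ with $|T|\le3pn$ has error at most three times this bound. Hence part~b holds with $\kappa=C(1+\log k)(\eta+1/n)^{1/(3q)}$, and Theorem~\ref{th:main} applies. \qed

\subsection{Proof of Corollary~\ref{cor:regular}}
Apply Theorem~\ref{th:hyper} with $\phi(\theta)=\theta$ and no background. Here $L$ and $k$ are bounded, and $\eta\to0$. Write $I_1^*(m)=\sup_{\gamma\ge0}\{I_1(\gamma)-\gamma m/2\}$. Since $\sum_\alpha\omega_\alpha=nt/q$,
\[
I(\theta;y)=\inf_{m\in[0,\var(\theta_1)]^n}\Big\{\sum_iI_1^*(m_i)+\frac{nt}{2q}\varrho^q-\frac12\sum_\alpha\omega_\alpha\prod_{i\in\alpha}(\varrho-m_i)\Big\}+o(n).
\]
By the inequality of arithmetic and geometric means, and by regularity,
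\[
\sum_\alpha\omega_\alpha\prod_{i\in\alpha}(\varrho-m_i)\le\frac tq\sum_i(\varrho-m_i)^q ,
\]
with equality for constant $m$. The resulting lower bound separates over $i$, and constant vectors attain it. \qed

\section{Proofs for the assignment problem}
\subsection{Proof of Theorem~\ref{th:qap}}
Model \eqref{eq:qap} is an instance of \eqref{eq:tensor} with $\Theta=[n]$ and $\theta_i=\sigma(i)$. Condition~\ref{c:prior} holds with $c_0=2$. Each observation has $\lambda_\alpha\le t/n^{q-1}$, so we may take $L=qt$, and $\lambda_{ij}\le q^2t/n$. Thus $\eta\le q^4t^2/n$. The model is permutation invariant, so Theorem~\ref{th:hyper} applies with equal $M_i=M$ and equal $S_i=S$. Its error, divided by $n$, is at most $C(t+\log n)^3n^{-1/(48q)}$.

There are $n^q-O(n^{q-1})$ tuples with distinct entries, and
\[
0\le\big\langle B,(\Sigma-M)^{\otimes q}B\big\rangle\le\big\langle B,\Sigma^{\otimes q}B\big\rangle=n^{-q}\sum_{a\in[n]^q}v(a)^2\le1 .
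\]
Therefore, uniformly in $M$,
\[
\frac{\cE(M)}n=t\,\big\langle B,\big(\Sigma^{\otimes q}-(\Sigma-M)^{\otimes q}\big)B\big\rangle+O(t/n).
\]
This proves the formula.

The linear channel is memoryless, so $\ell\le\ell_1$. Conversely, subadditivity of conditional entropy gives $n\ell\ge\log n!-n(\log n-\ell_1)\ge n\ell_1-n$. \qed

\subsection{Proof of Corollary~\ref{cor:dot}}
Take $\phi(a)=u_a$. With probability tending to one, $\max_a\|u_a\|^2\le C\log n$, and both $\Sigma$ and $\Gamma$ are within $n^{-1/3}$ of $\id$ in operator norm. Apply Theorem~\ref{th:qap} to $v(a,b)=\langle u_a,u_b\rangle/(C\log n)$ at SNR $t(C\log n)^2$. With $\psi(m)=2m-m^2$, it gives
\begin{equation}\label{eq:dot}
\frac1nI(\sigma;y)=\inf_{0\preceq M\preceq\Gamma}\ \sup_S\Big\{\ell_1(S)-\frac12\langle S,M\rangle+\frac t2\tr\psi(M)\Big\}+O(1).
\end{equation}
Elementary calculus shows that
\[
\iota(t)=\min_{0<m\le1}\Big\{\frac12(m-1-\log m)+\frac t2\psi(m)\Big\}.
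\]

\paragraph{Step 1: upper bound.}
Clearly $I(\sigma;y)\le n\log n$. Also, $\ell_1(S)\le\frac12\log\det(\id+\Gamma^{1/2}S\Gamma^{1/2})$. Taking $M=m\Gamma$ in \eqref{eq:dot}, with $m$ the minimizer above, gives $I(\sigma;y)/n\le d\,\iota(t)+O(1)$.

\paragraph{Step 2: a uniform random coding bound.}
Fix $\varepsilon\in(0,1)$, and let $c(S)=\frac12\log\det(\id+S)$. We claim that, with probability tending to one,
\begin{equation}\label{eq:code}
\ell_1(S)\ge\min\{\log n,\ c(S)\}-O(\sqrt d)\qquad\text{for all }0\preceq S\preceq\id/\varepsilon .
\end{equation}
Fix $S$. Let $\jmath$ be the information density of the channel $u\mapsto S^{1/2}u+z$ with standard Gaussian input. It has mean $c(S)$ and variance at most $d$. Jensen's inequality over the $n-1$ vectors that were not sent gives
\[
\E\,\ell_1(S)\ge-\E\log\big(n^{-1}+e^{-\jmath}\big)\ge\min\{\log n,\ c(S)\}-\sqrt d-\log2 .
\]

Next, a law on $\R^d$ convolved with a standard Gaussian has Fisher information at most $d$. By the HWI inequality \cite{OV}, the differential entropies of two such laws differ by at most $\sqrt d$ times their quadratic Wasserstein distance. Hence $\ell_1(S)$ is a $\sqrt{d/(\varepsilon n)}$-Lipschitz function of $(u_a)_a\in\R^{nd}$. By Gaussian concentration, it deviates from its mean by more than $1$ with probability at most $2e^{-\varepsilon n/(2d)}$.

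Take a union bound over a $1/d$-net of matrices $S$ in operator norm, which has $e^{O(d^2\log d)}$ elements. The gradients of $\ell_1$ and $c$ have trace $O(d)$, so both functions change by $O(1)$ on passing to the net. This proves \eqref{eq:code}.

\paragraph{Step 3: lower bound.}
Let $0\preceq M\preceq\Gamma$ have eigenvalues $m_j$. For $\beta\in(0,1]$, put $m_j'=\min\{1,(m_j+\varepsilon)/\beta\}$. Let $S$ have the eigenvectors of $M$, with eigenvalues $1/m_j'-1\le1/\varepsilon$. The quantity $c(S)$ is continuous in $\beta$ and vanishes for $\beta\le\varepsilon$. Choose the largest $\beta\le1$ with $c(S)\le\log n$. Either $\beta=1$ or $c(S)=\log n$, so
\[
c(S)=(1-\beta)\log n-\frac\beta2\sum_j\log m_j' .
\]
By the definition of $m'_j$, we have $\langle S,M\rangle\le\beta\sum_j(1-m_j')$.

The function $\psi$ is concave, increasing and $2$-Lipschitz on $[0,1]$, and $\psi(0)=0$. Since $\beta m_j'\le m_j+\varepsilon$ and $m_j\le1+n^{-1/3}$,
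\[
\psi(m_j)\ge\beta\,\psi(m_j')-2\varepsilon-o(1).
\]
Combining these estimates with \eqref{eq:code}, the expression in braces in \eqref{eq:dot} is at least
\[
(1-\beta)\log n+\beta d\,\iota(t)-t\varepsilon d-o(d)\ \ge\ \min\{\log n,\ d\,\iota(t)\}-t\varepsilon d-o(d),
\]
uniformly in $M$. Divide by $\log n$, let $n\to\infty$, and then let $\varepsilon\to0$. \qed

\end{document}
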